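# On the Convergence to the Gibbs Distribution in an Anharmonic Crystal Coupled to a Scalar Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional anharmonic crystal lies in a plane of $\mathbb R^3$ and interacts with a massless scalar field. The system is Hamiltonian and invariant under translations by $\mathbb Z^2$. The initial state is any translation-invariant random state with finite entropy per unit cell relative to a thermal field at inverse temperature $\beta$. We prove that the distribution of the crystal approaches the set of Gibbs measures at inverse temperature $\beta$, as $t\to\infty$ along a set of density one. No mixing condition is imposed, and the temperature, the coupling and the anharmonicity need not be small. For analytic potentials, the conclusion holds if and only if the crystal is not harmonic.

## 1. Introduction

We study the long-time behavior of the distribution of an infinite crystal that interacts with a wave field. For linear systems this problem is well understood. Convergence to a stationary Gaussian measure was established for the Klein–Gordon equation in [6] and for harmonic crystals in [3, 7, 15]. Dudnikova and Komech [5] established it for a harmonic crystal coupled to a Klein–Gordon field.

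These works follow the program of Dobrushin and Suhov [4], which is to derive equilibrium from Hamiltonian dynamics and a condition on the initial measure, without an ergodic hypothesis. However, a linear system preserves the distribution of energy over its normal modes. Its limit measure therefore remembers the initial covariance, and is in general not a Gibbs measure.

The known nonlinear results are of two kinds. A system with *finitely many* degrees of freedom coupled to wave fields was treated by Jakšić and Pillet [13] and by Eckmann, Pillet and Rey-Bellet [8]. Infinite anharmonic lattices were treated by Fritz [9] and by Fritz, Funaki and Lebowitz [10], after *random terms* are added to the equations throughout the lattice. For deterministic infinite lattices, Pozzoli and Raquépas [16] give a recent formulation of the problem and study the conservation of specific energy and entropy.

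Here we obtain the Gibbs limit for an infinite, periodic, anharmonic crystal coupled to one common field, with deterministic dynamics. To our knowledge, no such result was available before.

The atoms are labelled by $k\in\mathbb Z^2$ and have displacements $u_k\in\mathbb R$ and velocities $v_k$. The field is $\psi(X)$, where $X=(x,z)\in\mathbb R^2\times\mathbb R$. The equations are
$$
\ddot u_k=-\frac{\partial V}{\partial u_k}+\langle R_k,\dot\psi\rangle,\qquad
\ddot\psi=\Delta\psi-\sum_k\dot u_kR_k,\qquad R_k(X)=\rho(x-k)\,\delta(z), \tag{1.1}
$$
where
$$
V(u)=\sum_kU(u_k)+\sum_{\langle k,l\rangle}W(u_k-u_l)
$$
and the last sum is over nearest neighbor bonds. The system is Hamiltonian, with energy
$$
H=\frac12\sum_k v_k^2+V(u)+\frac12\int\big(\dot\psi^2+|\nabla\psi|^2\big)\,dX
$$
and canonical field momentum $\dot\psi+\sum_k u_kR_k$. The interaction is the scalar analogue of the electric dipole coupling. One may think of a crystalline membrane in a sound field.

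Let $\nu_t$ be the distribution of the crystal at time $t$. The main result, Theorem A, states that all limit points of $\nu_t$ along a set of times of density one are Gibbs measures.

The field does not act on the crystal as an ordinary heat bath. At quasi-momentum $\theta\in[-\pi,\pi]^2$, a free wave contains no frequencies below $|\theta|$. This has two consequences.

* Slow vibrations of the crystal do not radiate. A harmonic crystal always has such guided modes, and it does not thermalize (Theorem B). Thermalization must come from the anharmonicity.
* The random force has a spectral gap, so its past determines its future. There is no Markov reduction as in [8], and no Dirichlet form controls the entropy production as in [9, 10, 12]. An approximate reduction does not help, because the dynamics can amplify small errors exponentially.

The proof concerns the defect $D_g(k,s)$ in the classical KMS condition [2], for an observable $g$ and a kick of the atom $k$ at time $s$. It has three steps.

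**I.** The laws of the trajectories form a compact family, by conservation of relative entropy.

**II.** For limit trajectories the defect does not radiate. In particular, it is a smooth function of $s$.

**III.** Smoothness and anharmonicity force the defect to vanish, and this implies the Gibbs property.

The two main new arguments are in Steps II and III.

In Step II we cut a converging wave of radius $t$ into beams of width $\sqrt t$. Each beam has an exactly plane front. Hence the response of the crystal to a family of parallel beams is bounded in a norm weighted by a tilted time, however chaotic the crystal is. A Gaussian change of variables then shows that a defect at distance $t$ costs entropy of order $1/t$ per cell. The series $\sum1/t$ diverges, while the available entropy is finite. The dimension two of the crystal is critical for this argument.

In Step III we compute the Lie bracket of kicks at two times $t$ and $s$. Radiation friction and anharmonicity together give it a singularity $|t-s|(t-s)^3$, whose coefficient contains the defect. By Step II this coefficient must vanish.

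Several ingredients are classical. The use of relative entropy goes back to Holley [12], and the change of variables is a finite-dimensional form of Ramer's formula [17]. Beams of width $\sqrt t$ are standard in harmonic analysis [18], and the use of brackets is in the spirit of Hörmander's theorem. The KMS condition was derived from stability assumptions in [1]. The idea that a nonlinearity moves spectrum out of a gap underlies the work of Komech and Komech [14] on finite-energy solutions.

The result has limits. In [5] the crystal fills the whole space and the field is massive; that geometry is not covered here. Our potentials have bounded second derivatives. We describe the limit distribution of the crystal but not that of the field, and we allow an exceptional set of times of density zero.

Section 2 contains the statements. Step I is carried out in Section 3, Step II in Sections 4 and 5, and Step III in Sections 6 and 7. Section 8 treats the harmonic crystal. The construction of the dynamics is deferred to the Appendix.

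## 2. Main results

### 2.1. Notation

We identify $k\in\mathbb Z^2$ with $(k,0)\in\mathbb R^3$, and write $\langle k\rangle=1+|k|$ and $\hat f(\xi)=\int e^{i\xi\cdot x}f(x)\,dx$. Partial derivatives of $V$ are denoted by $V_k,V_{kl},V_{klm}$, and $V''=(V_{kl})$. We impose the following conditions.

**R.** $\rho\in C_0^\infty(\{|x|<1/2\})$, $\rho\ge0$ and $\rho(0)>0$.

**V1.** $U,W\in C^\infty(\mathbb R)$, $W$ is even, and their derivatives of each order $\ge2$ are bounded. Moreover, $U(u)\ge cu^2-C$ and $W\ge -C$ for some $c,C>0$.

**V2.** Either $U'''\ne0$ almost everywhere, or $W'''\ne0$ almost everywhere.

An example is $U(u)=u^2/2+a\cos u$ and $W(r)=\kappa r^2/2$, with any $a\ne0$ and $\kappa\ge0$.

We describe the field by $\phi=(p,b)=(\dot\psi,\nabla\psi)$, so that
$$
\dot p=\operatorname{div}b-\sum_kv_kR_k,\qquad\dot b=\nabla p .
$$
It is convenient to allow arbitrary vector fields $b$. The solenoidal part of $b$ is constant in time and affects nothing else.

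Let $S(t)$ be the group of the free field. It is orthogonal on $\mathcal H=L^2(\mathbb R^3;\mathbb R^4)$ and has propagation speed one. We regard $R_k$ as a field with $b=0$. Taking the Fourier transform in $x$ and using the one-dimensional Klein–Gordon propagator $\frac12\operatorname{sgn}(t)J_0(|\xi|t)$, we find
$$
\langle R_k,S(t)R_l\rangle=2\gamma\,\delta_{kl}\,\delta(t)+\Gamma_{k-l}(t),\qquad \gamma=\tfrac12\|\rho\|_{L^2}^2>0, \tag{2.1}
$$
$$
\Gamma_m(t)=-\frac1{8\pi^2}\int|\hat\rho(\xi)|^2e^{i\xi\cdot m}\,|\xi|\,J_1(|\xi||t|)\,d\xi .
$$
The function $\Gamma_m(t)$ is bounded, continuous, and even in $m$ and in $t$. It vanishes for $|m|>|t|+1$.

For $y\in\mathcal H$ define the *trace* $\eta^y_k(t)=\langle R_k,S(t)y\rangle$. By (2.1) and duality,
$$
\|\eta^y_k\|_{L^2(I)}\le C\|y\|\quad\text{for every unit interval } I. \tag{2.2}
$$
For a random field $\phi$ put $N^\phi_k(t)=\langle\phi,\int_0^tS(-s)R_k\,ds\rangle$. If the law of $\phi$ is locally absolutely continuous with respect to white noise, then $N_k^\phi$ has a continuous version, by (2.1).

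The Duhamel formula turns (1.1), with data at time $t_0$, into the equations $\dot u_k=v_k$ and
$$
\dot v_k(t)=-V_k(u(t))-\gamma\operatorname{sgn}(t-t_0)\,v_k(t)-\sum_l\int_{t_0}^t\Gamma_{k-l}(t-s)v_l(s)\,ds+\dot N_k^{\phi(t_0)}(t-t_0), \tag{2.3}
$$
$$
\langle\phi(t),S(t-t_0)y\rangle=\langle\phi(t_0),y\rangle-\sum_k\int_{t_0}^tv_k(s)\,\eta^y_k(s-t_0)\,ds . \tag{2.4}
$$
Equation (2.3) is understood in integrated form, and $y\in\mathcal H$ in (2.4) has compact support. We take these equations with $t_0=0$ as the definition of a solution.

### 2.2. Random solution. Entropy condition

Fix $\beta>0$. Let $\mu_*$ be the measure under which $u_k$ and $v_k$ are centered Gaussian variables of variance $1/\beta$, the four components of $\phi$ are white noises of intensity $1/\beta$, and all of these are independent. The field marginal of $\mu_*$ is the thermal state of the free field.

Let $\Lambda=\Lambda_L=\{k:|k|_\infty\le L\}$. Let $\mathcal F_L$ be generated by the atoms in $\Lambda$ and by the field in the column $\Pi_L=\{|x|_\infty<L+1/2\}$. We write $\operatorname{Ent}$ for relative entropy. The initial measure $\mu_0$ is subject to two conditions.

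**S1.** $\mu_0$ is invariant under translations by $\mathbb Z^2$.

**S2.** $\operatorname{Ent}\big(\mu_0|_{\mathcal F_L}\,\big|\,\mu_*|_{\mathcal F_L}\big)\le C|\Lambda_L|$ for all $L$.

For example, the field may be thermal and the crystal may have any independent translation-invariant distribution with finite second moments and finite specific entropy.

We also use the finite crystal that consists of the atoms in $\Lambda$, with free boundary conditions and potential $V_\Lambda$, placed in the whole field. Its initial state is obtained from that of the infinite system by replacing the field outside $\Pi_L$ with an independent white noise. Its objects carry a superscript $L$. Put $\Lambda'=\{k:|k|_\infty\le L-\sqrt L\}$.

**Proposition 2.1.** *Let **R**, **V1**, **S1** and **S2** hold.*

*(i) Almost surely there is a unique solution such that $\sum_ke^{-|k|}\sup_{|t|\le T}(|u_k|+|v_k|)<\infty$ for all $T$. The finite crystal also has a unique solution. Both satisfy (2.3) and (2.4) for every $t_0\in\mathbb R$.*

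*(ii) For every $T$,*
$$
\max_{k\in\Lambda'}\mathbb E\sup_{|t|\le T}\big(|u^L_k-u_k|+|v_k^L-v_k|\big)\to0\quad\text{as }L\to\infty .
$$

*(iii) The finite crystal dynamics preserves the measure $\mu^L_{\rm eq}$, the product of $Z^{-1}e^{-\beta(|v|^2/2+V_\Lambda(u))}\,du\,dv$ and the thermal state of the field.*

This is proved in the Appendix. We denote by $\nu_t$ the law of $(u(t),v(t))$, and use weak convergence of measures in the product topology.

A measure is *Gibbs at inverse temperature $\beta$* if the following two properties hold. First, the $v_k$ are independent $N(0,1/\beta)$ variables, independent of $u$. Second, the conditional law of each $u_k$, given the other displacements, has density proportional to
$$
\exp\Big(-\beta U(u_k)-\beta\sum_{l:|l-k|=1}W(u_k-u_l)\Big).
$$
These one-site conditions are equivalent to the full DLR equations [11, Theorem 1.33].

### 2.3. Main theorem

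**Theorem A.** *Let **R**, **V1**, **V2**, **S1** and **S2** hold.*

*(i) The family $\{\nu_t\}$ is tight and has uniformly bounded second moments.*

*(ii) There is a set $\mathcal T\subset[0,\infty)$ of density one such that every limit point of $\nu_t$, as $t\to\infty$ in $\mathcal T$, is a translation-invariant Gibbs measure at inverse temperature $\beta$.*

*(iii) Every limit point of $T^{-1}\int_0^T\nu_t\,dt$, as $T\to\infty$, is such a Gibbs measure.*

*(iv) If there is only one translation-invariant Gibbs measure $\nu_\beta$ with finite second moments, then $\nu_t\to\nu_\beta$ as $t\to\infty$ in $\mathcal T$.*

Uniqueness in (iv) holds, for instance, at every temperature when $\inf U''>0$ and $W''\ge0$. Assertions (ii) and (iii) also apply when several phases coexist.

**Theorem B.** *Let **R** and **V1** hold, and let $U$ and $W$ be polynomials of degree at most two. Then there is a measure $\mu_0$ satisfying **S1** and **S2** for which no limit point of $\nu_t$, or of its time averages, is Gibbs at inverse temperature $\beta$.*

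Thus, for real-analytic potentials satisfying **V1**, the crystal thermalizes from all admissible initial states if and only if it is not harmonic.

Multiplying $u$ and $\phi$ by $\sqrt\beta$ and rescaling the potentials preserves all the conditions. From now on $\beta=1$.

### 2.4. The KMS defect

Let $\mathcal P$ be the space of continuous paths $(u,v)$, defined for all real times, with $\dot u=v$. It carries the topology of locally uniform convergence at each site. Let $P_\tau$ be the law of the path $(u,v)(\tau+\cdot)$.

For a given path, let $G(r;k,s)=(G_l(r;k,s))_l$ be the linear response to a unit kick of the atom $k$ at time $s$. It is defined for all $r\in\mathbb R$ by
$$
\ddot G=-V''(u(r))G-\gamma\operatorname{sgn}(r-s)\dot G-\int_s^r\Gamma(r-r')\dot G(r')\,dr',\qquad G(s)=0,\quad \dot G_l(s)=\delta_{lk}. \tag{2.5}
$$
The Appendix shows that there is a $\lambda\ge1$ such that, for all paths, and for finite crystals as well,
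$$
|G_l(r;k,s)|+|\dot G_l(r;k,s)|\le Ce^{\lambda|r-s|-2|l-k|}, \tag{2.6}
$$
$$
G_l(r;k,s)=-G_k(s;l,r), \tag{2.7}
$$
$$
G_l(s+r;k,s)=\delta_{lk}\,r\big(1-\tfrac\gamma2|r|\big)+O(|r|^3)\quad\text{for }|r|\le1. \tag{2.8}
$$

A *cylinder function* is a function $g$ of finitely many values $u_{l_j}(r_j),v_{l_j}(r_j)$ that is smooth and bounded together with each of its derivatives. Let $\partial_{k,s}g$ be the derivative of $g$ in the direction $(G,\dot G)(\cdot\,;k,s)$. Put
$$
\mathcal D_{k,s}g=\partial_{k,s}g-v_k(s)\,g .
$$
For a measure $P$ on $\mathcal P$, the *KMS defect* is $D_g(k,s)=\mathbb E_P\,\mathcal D_{k,s}g$.

Theorem A is a consequence of the next three propositions, which are stated under its hypotheses.

**Proposition 2.2.** *The family $\{P_\tau\}_{\tau\in\mathbb R}$ is tight, and $\sup_t\mathbb E(u_0(t)^2+v_0(t)^2)<\infty$. Under every limit point, the pair $(u_k(r),u_l(r))$ has a density, for all $r$ and all neighbors $k,l$.*

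**Proposition 2.3.** *There is a set $\mathcal T$ of density one such that every limit point of $P_\tau$, as $\tau\to\infty$ in $\mathcal T$, has $D_g\equiv0$ for all cylinder functions $g$.*

**Proposition 2.4.** *If a limit point $P$ of $\{P_\tau\}$ has $D_g\equiv0$ for all cylinder functions $g$, then the law of $(u(0),v(0))$ under $P$ is Gibbs.*

Indeed, these give (i), (ii) and (iv) directly. Assertion (iii) follows because the translation-invariant Gibbs measures with a given bound on the second moments form a compact convex set.

## 3. Entropy bounds and compactness

We use the entropy inequality
$$
\mathbb E_\mu F\le\operatorname{Ent}(\mu|\mu')+\log\mathbb E_{\mu'}e^F. \tag{3.1}
$$
Let $\mu^L_t$ be the law of the finite crystal and the field at time $t$. Let $\mu_*^L$ be the corresponding marginal of $\mu_*$.

**Lemma 3.1.** *Uniformly in $L$ and in $t\in\mathbb R$,*
$$
\operatorname{Ent}(\mu_t^L|\mu_*^L)\le C|\Lambda|,\qquad \mathbb E\big(|u^L(t)|^2+|v^L(t)|^2\big)\le C|\Lambda|. \tag{3.2}
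$$

**Proof.** By **V1**, we have $|\log(d\mu^L_{\rm eq}/d\mu_*^L)|\le C(|\Lambda|+|u|^2)$. Also, for small $c>0$, the expectation of $\exp(c|u|^2+c|v|^2)$ is at most $e^{C|\Lambda|}$ under both $\mu_{\rm eq}^L$ and $\mu_*^L$.

Condition **S2** and (3.1) therefore give $\operatorname{Ent}(\mu_0^L|\mu^L_{\rm eq})\le C|\Lambda|$. This bound persists for all $t$, by Proposition 2.1(iii). Inequality (3.1) now gives the second bound in (3.2), and the first bound follows from the estimate of the density. ∎

**Lemma 3.2.** *Let $y\in\mathcal H$ have compact support. Suppose that each point of $\mathbb R^3$ lies in at most $n$ of the sets $k+\operatorname{supp}y$, $k\in\mathbb Z^2$, where $n\ge1$. Then, uniformly in $t$,*
$$
\mathbb E\langle\phi(t),y\rangle^2\le Cn\|y\|^2. \tag{3.3}
$$

**Proof.** Put $\xi_k=\langle\phi,y(\cdot-k)\rangle$ for $k\in\Lambda$. By the Cauchy–Schwarz inequality, the covariance matrix of these variables under $\mu_*^L$ has norm at most $n\|y\|^2$. Hence
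$$
\log\mathbb E_{\mu_*^L}\exp\Big(\frac{1}{4n\|y\|^2}\sum_{k\in\Lambda}\xi_k^2\Big)\le|\Lambda| .
$$
Apply (3.1) and (3.2), divide by $|\Lambda|$, and let $L\to\infty$. The limit is justified by Proposition 2.1(ii), equation (2.4), condition **S1** and Fatou's lemma. ∎

**Proof of Proposition 2.2.** The moment bound follows from (3.2) by the same passage to the limit.

Under white noise, the processes $N_k^\phi$ on $[0,1]$ are Gaussian and Hölder continuous of order $1/4$. They are independent along each coset of $3\mathbb Z^2$. Fernique's theorem and Hölder's inequality give, for small $c>0$,
$$
\log\mathbb E_{\mu_*^L}\exp\Big(c\sum_{k\in\Lambda}\|N_k^\phi\|^2_{C^{1/4}}\Big)\le C|\Lambda|.
$$
As before, we obtain $\sup_t\mathbb E\|N_0^{\phi(t)}\|^2_{C^{1/4}}<\infty$. Then (2.3) with $t_0=t$ bounds the $C^{1/4}[t,t+1]$ norm of $v_0$ in $L^2$, uniformly in $t$. This proves tightness.

Relative entropy with respect to a product measure is superadditive. By (3.2), the entropy of the pair $(u_k^L(t),u_l^L(t))$ relative to the standard Gaussian law is therefore bounded, on average over the bonds of $\Lambda$. By lower semicontinuity the bound passes to the infinite crystal, and then to limit points. ∎

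## 4. Conical waves and beams

Fix $0<\vartheta\le1/(2\lambda+2)$. Let $\chi\ge0$ be a radial function in $C_0^\infty(\{e\in\mathbb R^2:|e|<\vartheta\})$ that equals $1$ near the origin. To each $e$ we associate the unit vector
$$
\omega=\big(-e,\sqrt{1-|e|^2}\,\big),
$$
and $X^\perp$ denotes the component of $X$ orthogonal to $\omega$.

Let $\varphi$ be a smooth nonincreasing function on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Let $\varphi_+$ be its extension by zero, and put $q=\varphi_+'$ and $\check q(s)=q(-s)$. Then $q-\delta\in C_0^\infty(\mathbb R)$. Moreover, $\hat q(\Omega)\neq0$ for $\Omega\ne0$, because $-\varphi'$ is a probability density.

For $f\in C_0^\infty(\mathbb R)$ put
$$
\tilde h=f^{(7)}*\check q,\qquad h=\tilde h*q .
$$
The *conical wave* is the free solution
$$
\Psi(t,X)=\int\chi(e)\,(1,\omega)\,h(t+\omega\cdot X)\,de .
$$
Its trace is denoted by $h_k(s)=\langle R_k,\Psi(s)\rangle$.

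**Lemma 4.1.** *There are a constant $c>0$ and functions $K_k\in C_0^\infty(\mathbb R)$, independent of $f$, such that*
$$
h_k=-c\,\delta_{k0}f^{(5)}+K_k*f,\qquad |K_k|\le C\langle k\rangle^{-8},\qquad \operatorname{supp}K_k\subset\{|s|\le C+\vartheta|k|\}. \tag{4.1}
$$
*If $0<|\Omega|<2\pi/\vartheta$ and $\hat f(\Omega)\ne0$, then $\sum_k\hat h_k(\Omega)\ne0$.*

**Proof.** Put $\tilde\chi(r)=\int\chi(r,e_2)\,de_2$. Then $h_k=\kappa_k*h$, where
$$
\kappa_k(s)=\int\frac{\rho(x)}{|x+k|}\,\tilde\chi\Big(\frac s{|x+k|}\Big)dx,\qquad
\hat\kappa_k(\Omega)=\int\chi(e)\hat\rho(\Omega e)e^{i\Omega e\cdot k}\,de .
$$
The function $\kappa_k$ is supported in $\{|s|\le\vartheta(|k|+1)\}$. For $k\ne0$ it is smooth, with $|\kappa_k^{(7)}|\le C|k|^{-8}$.

For $k=0$, the quantity
$$
\Omega^2\hat\kappa_0(\Omega)=\int\chi(\xi/\Omega)\hat\rho(\xi)\,d\xi
$$
tends to $c=4\pi^2\rho(0)$ faster than any power of $1/|\Omega|$. Hence $\kappa_0''+c\delta\in C_0^\infty$. Since $q*\check q-\delta\in C_0^\infty$, this proves (4.1).

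Poisson summation gives
$$
\sum_k\hat\kappa_k(\Omega)=4\pi^2\Omega^{-2}\sum_{m\in\mathbb Z^2}\chi(2\pi m/\Omega)\,\hat\rho(2\pi m).
$$
For $|\Omega|<2\pi/\vartheta$ only the term $m=0$ remains, and $\hat\rho(0)>0$. ∎

For $t\ge t_*$, where $t_*$ is a sufficiently large integer, define the *beams* and their sum by
$$
y_{e,t}(X)=(1,\omega)\,\tilde h(\omega\cdot X-t)\,\varphi\Big(\frac{|X^\perp|^2}{2t}\Big),\qquad y_t=\int\chi(e)\,y_{e,t}\,de .
$$
The beam $y_{e,t}$ is supported in a disc of radius $\sqrt{2t}$ and bounded thickness, centered at $t\omega$. In the rest of this section, constants may depend on $f$ and $\chi$.

**Lemma 4.2.** *We have $\Psi(-t)=y_t+r_t+r_t'$. Here $r_t$ is supported in $\{||X|-t|\le C\}$ and satisfies $|r_t|\le Ct^{-2}$. The term $r_t'$ is supported in $\{|X|\ge t+C\}$ and satisfies $|r'_t|\le C|X|^{-8}$.*

**Proof.** Write $\chi(e)(1,\omega)\,de=\mathbf c(\omega)\,d\omega$, with $\mathbf c$ smooth on the unit sphere. Let $\bar{\mathbf c}(\mu)$ be the angular integral of $\mathbf c$ over the circle $\omega\cdot X=\mu|X|$. It is smooth in $\mu\in[-1,1]$, uniformly in $X/|X|$. Then
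$$
\Psi(-t,X)=\frac1{|X|}\int_{-|X|}^{|X|}\bar{\mathbf c}\Big(\frac s{|X|}\Big)h(s-t)\,ds,
$$
$$
y_t(X)=\frac1{|X|}\int_{-|X|}^{|X|}\bar{\mathbf c}\Big(\frac s{|X|}\Big)\tilde h(s-t)\,\varphi\Big(\frac{|X|^2-s^2}{2t}\Big)ds .
$$

Both functions vanish for $|X|<t-C$. For $|X|>t+C$ we have $y_t=0$, and seven integrations by parts give $\Psi(-t)=O(|X|^{-8})$.

In the remaining shell, $s-t$ and $|X|-s$ are bounded on the support of the integrands. Up to errors $O(t^{-2})$, the two functions therefore equal
$$
\frac{\bar{\mathbf c}(1)}{|X|}\int_{-\infty}^{|X|-t}h(s)\,ds\qquad\text{and}\qquad\frac{\bar{\mathbf c}(1)}{|X|}\,(\tilde h*\varphi_+)(|X|-t).
$$
These coincide, because $h=(\tilde h*\varphi_+)'$. ∎

**Lemma 4.3.** *For every finite family of numbers $a_{k,t}$, where $k\in\mathbb Z^2$ and $t\ge t_*$ is an integer,*
$$
\int\chi(e)\Big\|\sum_{k,t}a_{k,t}\,y_{e,t}(\cdot-k)\Big\|^2de\le C\sum_{k,t}t\,a_{k,t}^2 . \tag{4.2}
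$$

**Proof.** Let $h_*$ be the autocorrelation function of $\tilde h$. The inner product of $y_{e,t}$ and $y_{e,t'}(\cdot-m)$ equals
$$
2\,h_*(t-t'+e\cdot m)\,\Theta_{t,t'}\big(|m|^2-(e\cdot m)^2\big),
$$
where $\Theta_{t,t'}(|w|^2)$ is the overlap integral of the two transverse profiles at relative displacement $w$.

This expression vanishes unless $|t-t'|\le C+|m|$ and $|m|^2\le C\max(t,t')$. In that case $t$ and $t'$ are comparable. Since a smooth radial function is a smooth function of $|w|^2$, scaling gives $|\Theta^{(j)}_{t,t'}|\le C_jt^{1-j}$.

For $m\ne0$, integration against $\chi(e)\,de$ gives
$$
\frac2{|m|}\int\tilde\chi\Big(\frac r{|m|}\Big)\,h_*(t-t'+r)\,\Theta_{t,t'}(|m|^2-r^2)\,dr .
$$
The function $h_*$ is the third derivative of a function in $C_0^\infty$. Each derivative of the other factors gains a factor $C/|m|$, because $|m|/t\le C/|m|$. Hence the integral is $O(t\langle m\rangle^{-4})$. The same bound is clear for $m=0$.

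Summing over $t'$ leaves $O(t\langle m\rangle^{-3})$, which is summable over $m\in\mathbb Z^2$. The Schur test now gives (4.2). ∎

**Lemma 4.4.** *Let $y=y_{e,t}$ and $s\ge0$, and put $d=s-e\cdot l-t$. Then $|\eta^y_l(s)|\le C$, and $\eta_l^y(s)=0$ unless*
$$
s\ge t/2,\qquad d\ge-C,\qquad|l|\le C\sqrt t\,(1+|d|). \tag{4.3}
$$

**Proof.** The bound holds because $\|\hat y\|_{L^1}\le C$.

The support of $y$ lies in $\{z\ge t/2\}$, which gives the first condition. If $\eta_l^y(s)\ne0$, then $|Y-X|\le s$ for some $Y\in\operatorname{supp}y$ and some $X\in\operatorname{supp}R_l$. Now $\omega\cdot(Y-X)=s-d+O(1)$. Hence $d\ge-C$, and
$$
|Y^\perp-X^\perp|^2\le s^2-\big(\omega\cdot(Y-X)\big)^2\le 2s\,(d+C).
$$
We also have $|Y^\perp|^2\le2t$, $|X^\perp|\ge|X|/2$ and $s\le t+|d|+|l|$. Therefore $|l|^2\le C(t+|d|+|l|)(1+|d|)$, which implies the third condition. ∎

## 5. The defect does not radiate

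Fix $\chi$, $f$ and a cylinder function $g$ that depends on times in $[-a,a]$. We may assume that $t_*>a$. A superscript $\tau$ means that a function on $\mathcal P$ is evaluated on the path $(u,v)(\tau+\cdot)$.

Write $\partial_{k,s}=\partial^+_{k,s}+\partial^-_{k,s}$, where $\partial_{k,s}^\pm$ differentiates only the arguments of $g$ with $\pm(r_j-s)>0$. Suppose that $\phi(\tau-t)$ is shifted in a direction $y$. By (2.3) and the Duhamel formula, the corresponding derivative of $g^\tau$ is $A_t(y)^\tau$, where
$$
A_t(y)=\sum_k\int_{-t}^a\eta_k^y(s+t)\,\partial^+_{k,s}g\,ds .
$$
The error in the Gaussian integration by parts formula along $y_t$ is
$$
I_t(\tau)=\mathbb E\big[A_t(y_t)^\tau-g^\tau\langle\phi(\tau-t),y_t\rangle\big].
$$

**Proposition 5.1.** *For all $t_0\in\mathbb R$ and $T\ge 2t_*$,*
$$
\sum_{t_*\le t\le T}\frac{|I_t(t_0+t)|}t\le C\sqrt{\log T}, \tag{5.1}
$$
*where $C$ depends neither on $t_0$ nor on $T$.*

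**Proof.** *Step (i). A transformation of the field.* We work with the finite crystal, and regard its path as a function of the state at time $t_0$. Times are counted from $t_0$. Fix $e\in\operatorname{supp}\chi$.

For $i=(k,t)$ with $k\in\Lambda'$ and $t_*\le t\le T$, let $g_i$ be the translate of $g$ by $k$ in space and by $t$ in time. Put
$$
y_i=y_{e,t}(\cdot-k),\qquad a_i=\pm\frac\varepsilon t\,g_i,\qquad Z=\sum_ia_iy_i .
$$
Here $\varepsilon>0$ is small, and the sign is that of the number $I_t(t_0+t)$. The functions $a_i$ do not depend on $e$.

We consider the map $\phi\mapsto\phi+Z$. Let $M_{ij}$ be the derivative of $a_i$ with respect to $\phi$ in the direction $y_j$.

*Step (ii). The Jacobian matrix.* Introduce the tilted time $\sigma(k,t)=t-e\cdot k$, and put
$$
\tilde M_{ij}=e^{-(\lambda+1)\sigma(i)}\,M_{ij}\,e^{(\lambda+1)\sigma(j)} .
$$
Let $i=(k,t)$ and $j=(k',t')$. We have $(\lambda+1)|e|\le1$. Hence (2.6) gives, for $s\le t+a$,
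$$
|\partial^+_{l,s}g_i|\le Ce^{\lambda(t-s)-2|k-l|}\le Ce^{(\lambda+1)(\sigma(i)-\sigma(l,s))}\,e^{-|t-s|-|k-l|}.
$$
With $d=\sigma(l,s)-\sigma(j)$, it follows that
$$
|\tilde M_{ij}|\le\frac{C\varepsilon}t\sum_l\int_0^{t+a}e^{-|t-s|-|k-l|}\,e^{-(\lambda+1)d}\,|\eta_l^{y_j}(s)|\,ds .
$$

By Lemma 4.4, the right side vanishes unless $t+a\ge t'/2$, and then $1/t\le C/t'$. The same lemma shows that $e^{-(\lambda+1)d}|\eta^{y_j}_l(s)|\le C$ and that
$$
\sum_l\int_0^\infty e^{-(\lambda+1)d}\,|\eta_l^{y_j}(s)|\,ds\le Ct' .
$$
Consequently, for every state of the system,
$$
\max_i|\tilde M_{ij}|\le\frac{C\varepsilon}{t'},\qquad\sum_i|\tilde M_{ij}|\le C\varepsilon,\qquad\sum_{i,j}|\tilde M_{ij}|^2\le C\varepsilon^2|\Lambda|\log T. \tag{5.2}
$$

Take $\varepsilon$ so small that $\|\tilde M\|_{\ell^1\to\ell^1}\le1/2$. Then all eigenvalues $\zeta$ of $M$ satisfy $|\zeta|\le1/2$. Schur's inequality $\sum|\zeta|^2\le\sum|\tilde M_{ij}|^2$ yields
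$$
\log\det(1+M)\ge\operatorname{tr}M-C\varepsilon^2|\Lambda|\log T. \tag{5.3}
$$

*Step (iii). Change of variables.* Freeze the crystal variables at time $t_0$ and the component of $\phi$ orthogonal to the span of the $y_i$. On this finite-dimensional span, the map $\phi\mapsto\phi+Z$ is smooth, with Jacobian $\det(1+M)>0$.

The map is injective. Indeed, two points with the same image differ by $\sum_i c_iy_i$, where $-c_i$ is the difference of the values of $a_i$ at these points. Thus $c=-\bar Mc$, where $\bar M$ is the average of $M$ over the segment joining them. The matrix $\bar M$ also obeys (5.2), so $c=0$.

The change of variables formula for the Gaussian density now gives
$$
\mathbb E_{\mu_*^L}\Big[\exp\big(-\langle\phi,Z\rangle-\tfrac12\|Z\|^2\big)\det(1+M)\Big]\le1 .
$$
Combining this with (3.1), (3.2) and (5.3), we get
$$
\mathbb E_{\mu_{t_0}^L}\big[\operatorname{tr}M-\langle\phi,Z\rangle\big]\le C|\Lambda|\,(1+\varepsilon^2\log T)+\tfrac12\,\mathbb E_{\mu^L_{t_0}}\|Z\|^2. \tag{5.4}
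$$

*Step (iv). Averaging over the directions.* Integrate (5.4) against $\chi(e)\,de$. By Lemma 4.3, the last term contributes at most $C\varepsilon^2|\Lambda|\log T$.

Divide by $|\Lambda|$ and let $L\to\infty$. By Proposition 2.1(ii), (2.4), (2.6) and **S1**, the left side converges to $\varepsilon\sum_t|I_t(t_0+t)|/t$. Hence
$$
\varepsilon\sum_{t_*\le t\le T}\frac{|I_t(t_0+t)|}t\le C(1+\varepsilon^2\log T).
$$
It remains to take $\varepsilon=c/\sqrt{\log T}$ with a small constant $c$. ∎

Next we compare the incoming wave with the outgoing one. Put
$$
J(\tau)=\sum_k\int h_k(s)\,\mathbb E(\mathcal D_{k,s}g)^\tau\,ds .
$$
This series converges absolutely. Indeed, $\lambda\vartheta\le1$, so $|\partial^\pm_{k,s}g|\le Ce^{-|k|}$ on the support of $h_k$.

**Lemma 5.2.** *For large $T$,*
$$
\frac1T\int_0^T|J(\tau)|\,d\tau\le \frac C{\sqrt{\log T}} .
$$

**Proof.** *Step (i). Time reversal.* The transformation
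$$
t\mapsto-t,\quad z\mapsto-z,\quad v\mapsto-v,\quad(p,b_1,b_2,b_3)\mapsto(p,-b_1,-b_2,b_3)
$$
preserves the equations and the conditions **S1** and **S2**. It maps $\Psi$ to the conical wave built from the function $-f(-s)$.

Apply Lemma 4.2 and Proposition 5.1 to the transformed system. We obtain compactly supported fields $y_t'$ that approximate $\Psi(t)$ as in Lemma 4.2. The quantities
$$
I'_t(\tau)=\mathbb E\big[A'_t(y'_t)^\tau-g^\tau\langle\phi(\tau+t),y_t'\rangle\big],\qquad A_t'(y)=-\sum_k\int_{-a}^t\eta^y_k(s-t)\,\partial^-_{k,s}g\,ds,
$$
satisfy (5.1) with $I_t'(t_0-t)$ in place of $I_t(t_0+t)$. We claim that, uniformly in $\tau$,
$$
J(\tau)=I_t(\tau)-I'_t(\tau)+O(t^{-1/2}). \tag{5.5}
$$

*Step (ii). The derivative terms.* Put $y=\Psi(-t)-y_t$. By Lemma 4.2, $\|y\|\le C/t$. By Lemmas 4.1 and 4.4, $\eta_k^y(s+t)$ vanishes for $-t\le s<-C-\vartheta|k|$. For the other $s\in[-t,a]$ we have $|\partial^+_{k,s}g|\le Ce^{-|k|}$. Hence $|A_t(y)|\le C/t$, by (2.2).

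By (4.1), the part of the traces $h_k$ with $|s|>t$ has total $L^1$ norm $O(t^{-5})$. The same arguments apply to $A'_t$. Therefore
$$
A_t(y_t)-A_t'(y_t')=\sum_k\int h_k(s)\,\partial_{k,s}g\,ds+O(1/t).
$$

*Step (iii). The field terms.* Let $\Psi^c$ be the free wave that equals $\mathbf 1_{\{|X|\le4t\}}\Psi(-t)$ at time $-t$, and let $h^c_k$ be its trace. For $|s|\le t$, the field $\Psi^c(s)$ is supported in $\{|X|\le6t\}$, and $\|\Psi^c(s)-\Psi(s)\|\le Ct^{-13/2}$. By (2.4),
$$
\langle\phi(\tau-t),\Psi^c(-t)\rangle-\langle\phi(\tau+t),\Psi^c(t)\rangle=\sum_k\int_{-t}^th_k^c(s)\,v_k(\tau+s)\,ds .
$$
By (2.2), (4.1) and the moment bound, replacing the right side with $\sum_k\int_{\mathbb R}h_k(s)v_k(\tau+s)\,ds$ changes it by $O(t^{-3})$ in $L^1$.

Each of the differences $\Psi^c(-t)-y_t$ and $\Psi^c(t)-y_t'$ is a sum of two terms.

* The first has norm $O(1/t)$ and is supported in a shell of radius $t$ and bounded thickness. Lemma 3.2 applies to it with $n\le Ct$.
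* The second has norm $O(t^{-13/2})$ and is supported in $\{|X|\le6t\}$. Lemma 3.2 applies to it with $n\le Ct^2$.

Thus replacing $\Psi^c(-t)$ with $y_t$, and $\Psi^c(t)$ with $y'_t$, changes the left side by $O(t^{-1/2})$ in $L^1$. Together with Step (ii), this proves (5.5).

*Step (iv). Averaging in time.* Divide (5.5) by $t$, sum over $t_*\le t\le T$, and integrate over $\tau\in[0,T]$. Use (5.1) with $t_0=\tau-t$, and its analogue for $I'$ with $t_0=\tau+t$. This gives
$$
\log T\int_0^T|J(\tau)|\,d\tau\le CT\sqrt{\log T}. \qquad ∎
$$

**Corollary 5.3.** *Fix a sequence of cutoffs $\chi$ with $\vartheta\to0$. There is a set $\mathcal T$ of density one such that every limit point $P$ of $P_\tau$, as $\tau\to\infty$ in $\mathcal T$, satisfies*
$$
\sum_l\int h_{l-k}(s)\,D_g(l,s)\,ds=0 \tag{5.6}
$$
*for all these cutoffs, all $f\in C_0^\infty(\mathbb R)$, all $k\in\mathbb Z^2$ and all cylinder functions $g$.*

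**Proof.** For any countable family of triples $(\chi,f,g)$, Lemma 5.2 and a diagonal argument give a set $\mathcal T$ of density one along which all the corresponding $J(\tau)$ tend to zero.

The function $\sum_l\int h_l(s)\,\mathcal D_{l,s}g\,ds$ is continuous on $\mathcal P$, and its second moments under $P_\tau$ are bounded. So (5.6) with $k=0$ holds for the countable family. If that family is dense, the identity extends to all $f$ and $g$ by dominated convergence. General $k$ is covered by the translation invariance of $P$. ∎

## 6. Anharmonicity and the vanishing of the defect

In this section $P$ is a limit point as in Corollary 5.3, and $\mathbb E=\mathbb E_P$. Differentiating (2.5) and applying the Duhamel formula, we find that a variation $w$ of the path $u$ changes $G(r;k,s)$ by
$$
-\int_s^r\sum_{l,m,m'}G(r;l,r')\,V_{lmm'}(u(r'))\,w_m(r')\,G_{m'}(r';k,s)\,dr' . \tag{6.1}
$$

**Lemma 6.1.** *Fix a cylinder function $g$, sites $k,k'$ and a time $r_0$. For $|t-r_0|\le1$ and $f\in C_0^\infty(r_0-1,r_0+1)$,*
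$$
\Big|\int f^{(5)}(s)\,\mathbb E\big[\mathcal D_{k,s}\mathcal D_{k',t}g\big]\,ds\Big|\le C\|f\|_{L^1}, \tag{6.2}
$$
*with $C$ independent of $t$ and $f$.*

**Proof.** Put $g'=\mathcal D_{k',t}g$. By (2.6) and (6.1),
$$
|g'|\le C(1+|v_{k'}(t)|),\qquad|\partial_{l,s}g'|\le C(1+|v_{k'}(t)|)\,e^{\lambda|s|-2|l|}.
$$

We approximate $g'$ by cylinder functions. Truncate the factor $v_{k'}(t)$ smoothly. In the equation for $G(\cdot\,;k',t)$, replace $u$ by its step approximation on a finite grid of times, and by zero outside a finite box. The resulting functions and their derivatives $\partial_{l,s}$ converge pointwise and obey the same bounds. So (5.6) holds for $g'$.

The bounds also give $|D_{g'}(l,s)|\le C$ for $|s-r_0|\le C+\vartheta|l-k|$. Now insert (4.1) into (5.6) and use $\sum_l\|K_l\|_{L^1}<\infty$. ∎

**Lemma 6.2.** *Put*
$$
Q_l(r)=\sum_{m,m'}V_{lmm'}(u(r))\,G_m(r;k',t)\,G_{m'}(r;k,s).
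$$
*Then, almost surely,*
$$
\big(\mathcal D_{k',t}\mathcal D_{k,s}-\mathcal D_{k,s}\mathcal D_{k',t}\big)g=-\int_s^t\sum_lQ_l(r)\,\mathcal D_{l,r}g\,dr. \tag{6.3}
$$

**Proof.** The left side equals
$$
[\partial_{k',t},\partial_{k,s}]g+\big(\partial_{k,s}v_{k'}(t)-\partial_{k',t}v_k(s)\big)\,g .
$$

By (6.1),
$$
\partial_{k',t}G(r;k,s)=-\int_s^r\sum_lG(r;l,r')\,Q_l(r')\,dr'.
$$
The derivative $\partial_{k,s}G(r;k',t)$ is given by the same expression with lower limit $t$. Subtracting, we obtain
$$
[\partial_{k',t},\partial_{k,s}]g=-\int_s^t\sum_lQ_l(r)\,\partial_{l,r}g\,dr.
$$

By (2.7), the coefficient of $g$ is
$$
\dot G_{k'}(t;k,s)-\dot G_k(s;k',t)=\Big(\frac\partial{\partial t}+\frac\partial{\partial s}\Big)G_{k'}(t;k,s).
$$
Shifting $t$ and $s$ together is the same as shifting the path in time. So this derivative is given by (6.1) with $w=v$. Using (2.7) once more, it equals $\int_s^t\sum_lQ_l(r)v_l(r)\,dr$. Adding the two contributions gives (6.3). ∎

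**Lemma 6.3.** *For all sites $k,k'$, all $r\in\mathbb R$ and all cylinder functions $g$,*
$$
\Xi(r):=\sum_l\mathbb E\big[V_{lkk'}(u(r))\,\mathcal D_{l,r}g\big]=0. \tag{6.4}
$$

**Proof.** The sum is finite, and $\Xi$ is continuous. Let $B(t,s)$ be the expectation of (6.3). For $r$ between $s$ and $t$ we have $|r-t|+|r-s|=|t-s|$. Hence (2.8) gives, for $t$ and $s$ near a fixed time $r_0$,
$$
B(t,s)=-\Big(1-\frac\gamma2|t-s|\Big)\int_s^t(r-t)(r-s)\,\Xi(r)\,dr+O(|t-s|^5). \tag{6.5}
$$

Let $\alpha_1$ and $\alpha_2$ be fifth derivatives of functions in $C_0^\infty(-1,1)$, and put
$$
B_n=\iint B(r_0+t/n,\,r_0+s/n)\,\alpha_1(t)\,\alpha_2(s)\,dt\,ds .
$$
Apply Lemma 6.1 in the variable $t$ to the first term on the left of (6.3), and in the variable $s$ to the second term. This gives $B_n=O(n^{-5})$.

Now we compute $B_n$ from (6.5). Write $\int_s^t=\int_{r_0}^t-\int_{r_0}^s$. This represents the integral in (6.5) as the sum of a function affine in $s$ and a function affine in $t$. Both are annihilated by $\alpha_1(t)\alpha_2(s)$. So only the term with $\gamma$ contributes, and
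$$
B_n=-\frac{\gamma\,\Xi(r_0)}{12\,n^4}\iint|t-s|(t-s)^3\,\alpha_1(t)\,\alpha_2(s)\,dt\,ds+o(n^{-4}).
$$
The tenth derivative of $|x|x^3$ is $48\,\delta^{(5)}\ne0$. Hence $\alpha_1$ and $\alpha_2$ can be chosen so that the double integral is nonzero. Since $\gamma>0$, it follows that $\Xi(r_0)=0$. ∎

**Proof of Proposition 2.3.** Since $G(r;l,r)=0$, the operator $\mathcal D_{l,r}$ commutes with multiplication by functions of $u(r)$.

*Case 1: $U'''\ne0$ almost everywhere.* The bond terms of $V$ are unchanged by a common shift of all displacements. Hence
$$
\sum_{k'}V_{lkk'}=\delta_{lk}\,U'''(u_k).
$$
Sum (6.4) over $k'$, and replace $g$ by $g\,F(u_k(r))$ with an arbitrary $F\in C_0^\infty(\mathbb R)$. We obtain
$$
U'''(u_k(r))\;\mathbb E\big[\mathcal D_{k,r}g\,\big|\,u_k(r)\big]=0 .
$$
By Proposition 2.2, the first factor is almost surely nonzero. Therefore $D_g(k,r)=0$.

*Case 2: $W'''\ne0$ almost everywhere.* For neighbors $k,k'$, identity (6.4) reads
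$$
\mathbb E\big[W'''(u_k(r)-u_{k'}(r))\,(\mathcal D_{k,r}g-\mathcal D_{k',r}g)\big]=0 .
$$
The argument of Case 1 shows that $D_g(k,r)=D(r)$ does not depend on $k$. Letting $|k|\to\infty$ and using (2.6), we get
$$
D(r)=-\lim_{|k|\to\infty}\mathbb E[v_k(r)g].
$$
So $D$ is bounded. Its primitive is bounded too, because $v_k=\dot u_k$.

Identity (5.6) becomes $\int D(s)\sum_kh_k(s)\,ds=0$, for all $f$ and for arbitrarily small $\vartheta$. By the last assertion of Lemma 4.1 and Wiener's Tauberian theorem, the Fourier transform of $D$ is supported at the origin. Hence $D$ is constant. Since its primitive is bounded, $D=0$. ∎

## 7. The Gibbs property

**Proof of Proposition 2.4.** Again $\mathbb E=\mathbb E_P$.

*Step (i). Velocities.* Let $g$ depend only on the state at time $0$. Then $D_g(k,0)=0$ reads
$$
\mathbb E\,\frac{\partial g}{\partial v_k}=\mathbb E[v_kg].
$$
Hence the $v_k(0)$ are independent standard Gaussian variables, independent of $u(0)$.

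*Step (ii). Displacements.* Let $g=F(u(0))$, and let $F_m$ be the partial derivatives of $F$. Put
$$
w(r)=\sum_mF_m(u(0))\,G(r;m,0),\qquad \bar w(r)=\mathbb E\,w(r),\qquad j_k(r)=\mathbb E[V_k(u(r))\,g].
$$
By (2.7), $\partial_{l,r}g=-w_l(r)$. Apply the identity $D\equiv0$ to $g$ and to $V_{kl}(u(r))\,g$. This gives
$$
\bar w(r)=-\mathbb E[v(r)g],\qquad\mathbb E[V''(u(r))\,w(r)]=-\mathbb E[V''(u(r))\,v(r)\,g]=-j'(r).
$$

Take the expectation of equation (2.5) for $w$, and integrate from $0$ to $r>0$. Since $\bar w(0)=0$ and $\bar w'(0)=\mathbb E\nabla F$, we get
$$
\bar w'+\gamma\bar w+\Gamma*\bar w=j(r)-j(0)+\mathbb E\nabla F. \tag{7.1}
$$
Here the convolution is taken over $[0,r]$.

For $r>0$ define the random distribution
$$
\eta_k=\dot v_k+\gamma v_k+(\Gamma*v)_k+V_k(u).
$$
By (7.1), its correlation with $g$ does not depend on $r$:
$$
\mathbb E[\eta_k(r)\,g]=j_k(0)-\mathbb E F_k. \tag{7.2}
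$$

*Step (iii). This constant is zero.* Take $\zeta\in C_0^\infty(0,1)$ with $\int\zeta=1$, and put
$$
\mathcal N_T=\frac1T\int\zeta(r/T)\,\eta_k(r)\,dr.
$$
This is a continuous function on $\mathcal P$. Under $P_\tau$, equation (2.3) identifies it with $\langle\phi(\tau),y\rangle$, where
$$
y=\frac1T\int\zeta(r/T)\,S(-r)R_k\,dr,\qquad\|y\|^2\le C\int_{\mathbb R^3}|\hat\zeta(T|\xi|)|^2\,d\xi\le CT^{-3}.
$$
The support of $y$ lies in a ball of radius $T+1$. Lemma 3.2 with $n\le CT^2$, together with Fatou's lemma, gives $\mathbb E\,\mathcal N_T^2\le C/T$. Letting $T\to\infty$ in (7.2), we conclude that
$$
\mathbb E\,F_k(u(0))=\mathbb E\big[V_k(u(0))\,F(u(0))\big]
$$
for all $k$ and all cylinder functions $F$.

Thus the conditional law $m$ of $u_k$, given the other displacements, satisfies $m'=-V_km$ in the sense of distributions. This is the Gibbs property. ∎

This completes the proof of Theorem A.

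## 8. The harmonic crystal

**Proof of Theorem B.** The derivatives $U''>0$ and $W''\ge0$ are now constants. Choose a small $\theta\ne0$, so that $\hat\rho(\theta)\ne0$. For $0<\Omega<|\theta|$ put
$$
\xi_m=\theta+2\pi m,\qquad\kappa_m=\sqrt{|\xi_m|^2-\Omega^2},\qquad m\in\mathbb Z^2.
$$
The equation
$$
\Omega^2\Big(1+\sum_m\frac{|\hat\rho(\xi_m)|^2}{2\kappa_m}\Big)=U''+2W''\,(2-\cos\theta_1-\cos\theta_2)
$$
has a root $\Omega\in(0,|\theta|)$, because its left side increases from $0$ to $\infty$ on that interval.

For this root and any $\alpha\in\mathbb C$, the functions
$$
u_k=\operatorname{Re}\big(\alpha e^{i(\theta\cdot k-\Omega t)}\big),\qquad
\psi=\operatorname{Re}\Big(i\alpha\Omega e^{-i\Omega t}\sum_m\hat\rho(-\xi_m)\,e^{i\xi_m\cdot x}\,\frac{e^{-\kappa_m|z|}}{2\kappa_m}\Big)
$$
solve the homogeneous part of the affine system (1.1). This guided wave has finite energy per cell.

Fix $|\alpha|$ and let $\arg\alpha$ be uniformly distributed. Add this wave to an independent initial state with law $\mu_*$. The resulting measure $\mu_0$ satisfies **S1**. It satisfies **S2** by the Cameron–Martin formula and the convexity of relative entropy.

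By linearity, $v_0(t)$ is at every time the sum of two independent variables, one of which is a sinusoid of amplitude $|\alpha|\Omega$ with uniform phase. Hence
$$
\sup_t\,\mathbb P\big(|v_0(t)|<1\big)\le C|\alpha|^{-1/2}.
$$
For large $|\alpha|$, no limit point of $\nu_t$ or of its averages can have a standard Gaussian velocity $v_0$. ∎

## 9. Appendix: Dynamics

### 9.1. The Green function

The matrix $V''$ is bounded and has range one, and $\sum_m|\Gamma_m(t)|e^{2|m|}\le Ce^{3|t|}$. Gronwall's inequality for the quantity
$$
\sum_le^{2|l-k|}\big(|G_l|+|\dot G_l|\big)
$$
gives (2.6). Equation (2.5) then yields $\dot G_l(s+r)=\delta_{lk}(1-\gamma|r|)+O(r^2)$, which gives (2.8).

Let $G^0(r-s)$ be the matrix solution of (2.5) with $V=0$. It is symmetric, and it is odd in its argument. In matrix notation,
$$
G(r;s)=G^0(r-s)-\int_s^rG^0(r-r')\,V''(u(r'))\,G(r';s)\,dr' .
$$
The $n$-th term of the iteration series contains $n+1$ factors $G^0$ and $n$ oriented integrals. Exchanging $r$ and $s$ therefore transposes this term and multiplies it by $(-1)^{2n+1}$. This proves (2.7).

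### 9.2. Proof of Proposition 2.1

*(i)* As in Section 3, conditions **S1** and **S2** and inequality (3.1) show that $u_k(0)$, $v_k(0)$ and $\sup_{|t|\le T}|N_k^{\phi(0)}(t)|$ have bounded second moments.

The integrated form of (2.3) is a Volterra equation with globally Lipschitz coefficients in $\ell^1$ with weight $e^{-|k|}$. Picard iteration gives existence and uniqueness. The first moments of $\sup_{|t|\le T}(|u_k|+|v_k|)$ are finite, and they do not depend on $k$ for the infinite crystal. The field is defined by (2.4).

Let $t_0>0$. Formulas (2.1) and (2.4) give
$$
\dot N_k^{\phi(t_0)}(t-t_0)=\dot N_k^{\phi(0)}(t)-2\gamma\,\mathbf 1_{(0,t_0)}(t)\,v_k(t)-\sum_l\int_0^{t_0}\Gamma_{k-l}(t-s)\,v_l(s)\,ds .
$$
This converts (2.3) with initial time $0$ into (2.3) with initial time $t_0$. The case $t_0<0$ is symmetric. Equation (2.4) for general $t_0$ follows from the group property of $S(t)$.

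*(ii)* For $|t|\le T$, the equations of the finite and infinite crystals agree at all sites of $\Lambda$ farther than $T+2$ from its boundary. The difference of the solutions satisfies a linear system with bounded coefficients. Its sources lie in this boundary layer and have total first moment at most $C_T|\Lambda|$. The weighted Gronwall estimate of Section 9.1 bounds the expected difference at the sites of $\Lambda'$ by $C_T|\Lambda|e^{-\sqrt L}$.

*(iii)* Consider two auxiliary flows. The first is the Hamiltonian flow of the isolated finite crystal, with the field frozen. It preserves $\mu_{\rm eq}^L$ by Liouville's theorem.

The second is the linear flow (2.3)–(2.4) for $(v,\phi)$ with $V=0$, with $u$ frozen. By (2.1), it conserves $|v|^2+\|\phi\|^2$ for data in $\mathbb R^\Lambda\oplus\mathcal H$. It is thus an orthogonal group, and so it preserves the standard Gaussian law of $(v,\phi)$. Hence it also preserves $\mu^L_{\rm eq}$.

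Alternate the two flows with time step $t/n$. The composition preserves $\mu_{\rm eq}^L$. Let $v^{\rm lin}$ be the continuous velocity path of the second flow. By the discrete Duhamel formula, the crystal variables of the composition satisfy a Riemann sum approximation of the equations
$$
\dot u=v,\qquad v(t)=v^{\rm lin}(t)-\int_0^t\dot G^0(t-s)\,\nabla V_\Lambda(u(s))\,ds,
$$
which are equivalent to (2.3). Since $\nabla V_\Lambda$ is Lipschitz, these approximations converge almost surely as $n\to\infty$, by Gronwall's inequality. The same Duhamel formula gives the convergence of $\langle\phi,y\rangle$ for each test function $y$. Hence the limit flow preserves $\mu^L_{\rm eq}$. ∎
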